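\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ot}{\overline{\theta}}
\newcommand{\uz}{\underline{z}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\ha}{\hat{a}}

\begin{document}

\title{Regulating the Sale of Certification and Attention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the optimal regulation of certification on a platform that sells views and certificates to content providers. The regulator maximizes engagement and may fine or prohibit certificates of any quality. A minimum quality standard is optimal for all attention functions and costs if, and only if, the density of providers' virtual values has a single peak. Each further peak calls for at most one exemption. Under shape restrictions on attention, costs and demand, we also find the best regulation that uses no market data. It is the standard at which bad content is read most often per view displayed. With linear attention, this rule requires half of the content under each certificate to be good. It guarantees half of optimal engagement, and no regulation guarantees more. Laissez-faire and a ban on imperfect certification both guarantee nothing.
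\end{abstract}

\maketitle

\section{Introduction}

Large platforms sell trust as well as visibility. A content provider can pay to be shown more often, and can pay for a badge that makes users more willing to read what they are shown. In July 2024, the European Commission objected to the sale of such badges on X on the ground that they mislead users. What rule should a regulator impose?

\citet{BDM}, henceforth BDM, supply a framework for this question. Their platform sells views and certificates to good providers who privately know their value for engagement. It also earns money by placing bad content under the same certificates. This dilution lowers attention, but it pays for showing good content that would otherwise go unseen. BDM compare two policies, laissez-faire and a ban on imperfect certification, and find that either can be better for consumers. Their comparison leaves open what the best policy is, and whether any rule performs well across markets.

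In this paper, we answer both questions for a regulator who may attach any fine, or a prohibition, to each certificate quality. The platform remains free to set prices and views. As in BDM, consumer welfare is measured by engagement with good content.

Our starting point is a conservation law. The engagement of a provider is the derivative, with respect to her virtual value, of her contribution to the platform's profit. Regulation does not change that contribution for providers who are excluded, or for those who already hold a perfect certificate. It therefore only moves engagement among the virtual values in between, and stricter rules move it upward. When the platform excludes the lowest values and certifies the highest perfectly, stricter rules help consumers if marginal revenue is concave and hurt them if it is convex. With uniform values they have no effect.

Our first main result, Theorem \ref{thm:opt}, describes the optimal regulation. If the density of virtual values has a single peak, the regulator should require a minimum share of good content under every certificate and levy no fines. This holds for every attention function and every cost function, and the single peak is necessary for such a conclusion. With $k$ peaks, the standard needs at most $k-1$ exemptions. The optimal standard can outperform both laissez-faire and the ban by an arbitrarily large factor.

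The level of the optimal standard depends on providers' values and the platform's costs, which a regulator is unlikely to know. Our second main result, Theorem \ref{thm:robust}, dispenses with this knowledge. Let $A(\lambda)$ be the attention paid to a certificate under which a share $\lambda$ of the content is good, and let $\hl$ maximize $(1-\lambda)A(\lambda)$. For a class of convex attention functions, convex marginal costs and monotone hazard rates, the standard $\hl$ delivers at least the fraction $A(\hl)$ of optimal engagement in every single-peaked market. No regulation guarantees a larger fraction. For $A(\lambda)=\lambda^\alpha$ with $\alpha\ge1$, the standard is $\alpha/(1+\alpha)$ and the guarantee exceeds $1/e$. The same rule secures a fixed fraction of what a fully informed planner could achieve by running the platform at zero profit. The guarantee of the ban is zero.

After discussing related work, we present the model in Section \ref{sec:model} and the conservation law in Section \ref{sec:bench}. Section \ref{sec:main} contains the two main results. Section \ref{sec:ext} adds external harm from bad content and rules that depend on views. Linear attention serves as a running example, and all proofs are in the appendix.

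\subsection{Related Literature}

The model and the solution of the unregulated platform's problem are due to BDM, who build on \citet{MR}. That a monopoly certifier gains from pooling qualities goes back to \citet{Lizzeri}.

\subsubsection{Quality Standards and Product Lines}

\citet{Leland} and \citet{BDW} study the effects of minimum quality standards, and \citet{HK} study restrictions on a product line. We derive a standard as the optimum among all quality-dependent fines. Describing a product line by an upper envelope is the method of \citet{AC}, and \citet{Itoh} relates the effect of product variety on buyers' surplus to the shape of demand. Our conservation law parallels the classical results on output under third-degree price discrimination \citep{Robinson,ACV}. Recent work on regulating a screening monopolist, such as \citet{GL} and \citet{Maki}, concerns redistribution among its buyers.

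\subsubsection{Delegation and Persuasion}

The closest antecedents of Theorem \ref{thm:opt} are results on interval delegation and censorship. See \citet{AM} and \citet{AB}, and, for monopoly regulation, \citet{KZ} and \citet{Zou}. \citet{KMZ} prove that upper censorship is optimal for all priors exactly when the sender's marginal utility is quasi-concave. When every served provider receives the same fixed number of views, our regulator faces a linear persuasion problem and a standard is a censorship policy. Our single-peak condition is then theirs, and our proof of its necessity uses this correspondence.

We also borrow the representation of policies by convex functions lying between two bounds \citep{GK,KMS,AU}, and the idea of improving such a function by one that crosses it at a chosen point. In our problem the platform responds to a rule by changing its views. The objective is therefore nonlinear in that function, and in general neither convex nor concave.

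\subsubsection{Robust Regulation}

\citet{GS} regulate a monopolist so as to minimize worst-case regret, and \citet{AFT} obtain worst-case revenue ratios for quality disclosure. We use a ratio criterion for consumer welfare. Comparing a distribution that has a monotone hazard rate with an exponential one is a familiar device in approximate mechanism design; see, for example, \citet{DRY}.

\section{Model and preliminaries}\label{sec:model}

We recall the model of BDM and add a regulator.

\paragraph{\emph{Content Providers.}} A unit mass of good providers have private values $\theta\in[0,\ot]$ per unit of engagement. The distribution $F$ has a continuous density $f$ that is positive on $(0,\ot)$. The virtual value $\phi(\theta)=\theta-(1-F(\theta))/f(\theta)$ is strictly increasing, with range $(\uz,\ot)$, where $\uz$ may be $-\infty$. We assume that $\phi(\theta)$ has a density $g$, which we set to zero outside this range, and write $Q(z)=\int_z^\infty g$. Bad providers are in unlimited supply and pay one for each time their content is read.

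\paragraph{\emph{Consumers.}} The \emph{quality} $\lambda\in(0,1]$ of a certificate is the share of its views that go to good content. Content bearing the certificate is read with probability $A(\lambda)$. The \emph{attention function} $A$ is continuous and strictly increasing, with $A(0)=0$ and $A(1)=1$. A good provider with $v$ views obtains \emph{engagement} $A(\lambda)v$. Total engagement is our measure of consumer welfare. It is proportional to consumer surplus when $A$ is a power function (BDM, Appendix B).

\paragraph{\emph{The Platform.}} Every view costs $\gamma\in(0,1)$. Targeting $v$ views of a good provider's content costs a further $c(v)$, where $c$ is differentiable and strictly convex, $c(0)=c'(0)=0$, and $c'$ is unbounded.\footnote{BDM also assume that $A$ is differentiable, that $f$ is positive at the endpoints, and that $\gamma<\ot$. We do not, and the markets constructed for Theorems \ref{thm:opt}(iii) and \ref{thm:robust}(ii) come from our larger class.} The platform observes which content is bad. A \emph{mechanism} assigns views $V(\theta)$, a quality $\Lambda(\theta)$ and a payment to each good provider, subject to incentive compatibility and individual rationality. Each good view comes with $(1-\Lambda)/\Lambda$ bad views. We call $(F,c,\gamma)$ a \emph{market}.

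\paragraph{\emph{The Regulator.}} A \emph{regulation} is a lower semicontinuous function $t:(0,1]\to[0,\infty]$ that is finite somewhere. The platform pays the fine $t(\lambda)$ for each good view under a certificate of quality $\lambda$. An infinite fine is a prohibition. Good views, bad views and reads are in fixed proportions at each quality, so this definition covers fines on any of them. The regulator maximizes total engagement and places no value on revenue.

The \emph{standard} $\ell\in[0,1]$ prohibits qualities below $\ell$ and allows the rest free of charge. Thus $\ell=0$ is \emph{laissez-faire} and $\ell=1$ is the \emph{ban} on imperfect certification. We write $\ell$ in place of $t$ when the regulation is a standard.

\subsection{Preliminary Analysis: The Platform's Response to Regulation}

Let $H(\lambda)=(1-\lambda)A(\lambda)$ be the number of times bad content is read per view displayed. Before targeting costs and fines, the platform's return on a good view for a provider with virtual value $z$ is
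\[
R(z,\lambda)=zA(\lambda)+\frac{H(\lambda)-\gamma}{\lambda}.
\]
Each quality thus defines a line in $z$ with slope $A(\lambda)$. Write $y_+=\max\{y,0\}$. Let $S(r)=c'^{-1}(r_+)$ be the supply of views at return $r$, and let $c^*(r)=\max_{v\ge0}\{rv-c(v)\}=\int_0^rS$. Define
\[
r_t(z)=\max_{\lambda\in(0,1]}\{R(z,\lambda)-t(\lambda)\},\qquad \pi_t(z)=c^*(r_t(z)).
\]

\begin{restatable}{lemma}{response}\label{lem:response}
The functions $r_t$ and $\pi_t$ are convex and nondecreasing, and $\pi_t(z)=0$ for all sufficiently low $z$. The platform has an optimal mechanism. In any such mechanism, almost every provider with virtual value $z$ receives $S(r_t(z))$ views, a quality that attains $r_t(z)$ if she is served, and engagement $x_t(z)=\pi_t'(z)$.
\end{restatable}

Total engagement under regulation $t$ is therefore
\begin{equation}\label{eq:E}
E(t)=\int \pi_t'(z)g(z)\,dz.
\end{equation}
We write $E^*=\sup_tE(t)$ and call $t$ \emph{optimal} if $E(t)=E^*$.

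\section{Benchmarks}\label{sec:bench}

We first compare laissez-faire, the ban, and the rules between them. Call the market \emph{interior} if the unregulated platform excludes the lowest value and certifies the highest perfectly, that is, $\pi_0(\uz)=0$ and $r_0(\ot)=r_1(\ot)$.

\begin{restatable}{proposition}{conservation}\label{prop:conservation}
In an interior market, let $t\le t'$ be regulations with $t(1)=t'(1)=0$. Then
\[
\int_{\uz}^{z}x_{t'}\le\int_{\uz}^{z}x_t\quad\text{for all }z\in(\uz,\ot],\text{ with equality at }z=\ot.
\]
Hence $E(t')\ge E(t)$ if $g$ is nondecreasing on $(\uz,\ot)$, and $E(t')\le E(t)$ if $g$ is nonincreasing there.
\end{restatable}

The virtual value is marginal revenue, and $g$ is the reciprocal of the absolute slope of the marginal revenue curve. The two cases of the proposition are thus concave and convex marginal revenue. Attention and costs determine whether the market is interior, but they play no other part in the sign of the comparison.

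\subsubsection*{Linear Attention}

Take the running example of BDM: $A(\lambda)=\lambda$, $c(v)=v^2/2$ and $\gamma=1/4$. Laissez-faire and the ban differ for $z\in(0,3/4)$, where
\[
\pi_0(z)=\tfrac12\big(1-\sqrt{1-z}\big)^2,\qquad \pi_1(z)=\tfrac12\big(z-\tfrac14\big)_+^2.
\]
Both rise from $0$ to $1/8$. The regions of gain and loss in Figure 3 of BDM therefore have exactly the same area. If values are uniform on $[0,1]$, every regulation with $t(1)=0$ yields total engagement $9/64$.

\section{Regulating certification for sale}\label{sec:main}

\subsection{The optimal regulation}

From now on the market need not be interior. We say that $g$ has \emph{at most $k$ peaks} if there are points
\[
-\infty=b_0<m_1<b_1<\dots<m_k<b_k=\infty
\]
such that $g$ is nondecreasing on each $(b_{i-1},m_i)$ and nonincreasing on each $(m_i,b_i)$. There is a single peak when $F$ is a truncated exponential distribution, and when $F=(\theta/\ot)^n$ or $F=1-(1-\theta/\ot)^n$ with $n\ge1$.

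An \emph{exemption} is a regulation that allows only one closed interval of qualities free of charge, or only one quality at a finite fine. A \emph{standard with exemptions} is the pointwise minimum of a standard and some exemptions.

\begin{restatable}{theorem}{optreg}\label{thm:opt}
The following hold.
\begin{enumerate}
\item[(i)] If $g$ has a single peak at $m$, then for every $(A,c,\gamma)$ some standard is optimal. The ban is optimal if $r_0(m)=r_1(m)$, and laissez-faire is optimal if $r_0(m)\le0$.
\item[(ii)] If $g$ has at most $k$ peaks, then for every $(A,c,\gamma)$ some standard with at most $k-1$ exemptions is optimal.
\item[(iii)] If $g$ is continuous on $(\uz,\ot)$ and does not have a single peak, then for some $(A,c,\gamma)$ no standard is optimal.
\end{enumerate}
\end{restatable}

Part (i) directs the regulator to the way the unregulated platform treats a provider at the peak. If she is excluded, no regulation raises engagement. If she holds a perfect certificate, imperfect certificates should be banned. In the remaining case, the regulator has a single number to choose.

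Parts (i) and (ii) rest on the following lemma.

\begin{restatable}{lemma}{replacement}\label{lem:replace}
Let $t$ be a regulation with $t(1)=0$.
\begin{enumerate}
\item[(i)] For every $m$, there is a standard $\ell$ with $r_\ell\le r_t$ on $(-\infty,m]$ and $r_\ell\ge r_t$ on $[m,\infty)$.
\item[(ii)] For every $m<b$, there is an exemption $t'$ with $r_{t'}\ge r_t$ on $[m,b]$ and $r_{t'}\le r_t$ outside $(m,b)$.
\end{enumerate}
\end{restatable}

By \eqref{eq:E}, the regulator wants $\pi_t$ to be steep where providers are numerous. She therefore wants the platform's return to be low to the left of a peak and high to its right. Given any fines, consider the strictest standard that leaves the return at the peak unchanged. It removes the low qualities that the platform uses on the left, and it lifts the fines on the high qualities that it uses on the right. The comparison holds at every virtual value, so it survives any response of views to returns. In particular, one and the same standard improves on $t$ for all targeting costs $c$.

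\subsubsection*{Linear Attention}

Let $A(\lambda)=\lambda$ and $c(v)=v^2/2$, and let values be uniform on $[0,\ot]$ with $\gamma<\ot\le1-4\gamma$. The unregulated platform chooses quality $\sqrt{\gamma/(1-z)}$ and fewer than one view per provider. Under the standard $1/2$, every provider receives quality $1/2$ and $(z+1-4\gamma)/2$ views. Hence
\[
E(0)\le\sqrt{\frac{\gamma}{1-\ot}},\qquad E(1)=\frac{(\ot-\gamma)^2}{4\ot},\qquad E(\tfrac12)=\frac14-\gamma.
\]
As $\gamma$ and $\ot$ become small, engagement vanishes under laissez-faire and under the ban, but not under the standard. Here bad content must finance the platform, and an unregulated platform shows so much of it that consumers stop reading.

\subsection{Regulation without market data}

Suppose now that the regulator knows the attention function but not the market. We call $A$ \emph{regular} if it is convex and differentiable, and if $a/A^{-1}(a)$, the number of reads per good view at attention level $a$, is concave. Every $A(\lambda)=\lambda^\alpha$ with $\alpha\ge1$ is regular. For regular $A$, the function $H$ has a unique maximizer $\hl$ (Lemma \ref{lem:attention} in the appendix). We write $\ha=A(\hl)$.

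We call a market \emph{admissible} if the marginal cost $c'$ is convex and the hazard rate $f/(1-F)$ is nondecreasing. No bounds are placed on the scale of values or targeting costs. Let $\overline E$ be the supremum of total engagement over all mechanisms with nonnegative profit. No policy that gives the platform no subsidy and lets it shut down can exceed $\overline E$, even if it controls prices and views directly.

\begin{restatable}{theorem}{robust}\label{thm:robust}
Let $A$ be regular.
\begin{enumerate}
\item[(i)] In every admissible market, $E(\hl)\ge\ha\,E(\ell)$ for all $\ell\in[0,1]$, and $E(\hl)\ge\frac{\ha}{1+\ha}E^*$. If $g$ has a single peak, then
\[
E(\hl)\ge\ha\,E^*.
\]
\item[(ii)] For every regulation $t$, the infimum of $E(t)/E^*$ over admissible markets with a single peak and $E^*>0$ is at most $\ha$. It is zero if $t(\hl)>0$.
\item[(iii)] In every admissible market, $E(\hl)\ge(\ha^2/e)\,\overline E$.
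\end{enumerate}
\end{restatable}

By (i) and (ii), the standard $\hl$ maximizes the worst-case ratio over admissible single-peaked markets, and that ratio is exactly $\ha$. The ban, every standard above $\hl$, and every positive tax on bad content have a worst-case ratio of zero. We do not claim that the constants $\ha/(1+\ha)$ and $\ha^2/e$ are sharp.

The quality $\hl$ is where revenue from bad content, per view displayed, reaches its maximum. Some markets can cover the cost of views only near this quality, so a rule that is safe everywhere must allow it. Once it is allowed, the platform also uses it in markets where dilution brings almost no additional good views. This explains the loss factor $\ha$.

Dilution below $\hl$ lowers both bad revenue and engagement per view displayed. With convex marginal costs, it never raises the engagement of a provider whose virtual value is nonnegative. It can, however, bring in providers with negative virtual values. The main step of the proof bounds this gain by the engagement that the standard already delivers.

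\subsubsection*{Linear Attention}

If $A(\lambda)=\lambda$, then $\hl=\ha=1/2$. The rule is that at least half of the content under every certificate must be good. In admissible markets it secures half of the consumer surplus of the optimal regulation when there is a single peak, and a third in any case. The preceding example shows that laissez-faire, like the ban, secures no positive fraction.

\section{Extensions: External Harm and Rules on Views}\label{sec:ext}

Bad content may harm people other than its readers, a possibility that BDM leave for future work. Suppose that the regulator maximizes engagement less $\eta\ge0$ times the number of bad reads. A tax on bad reads is the usual remedy, and it is among our regulations. With linear attention and log-concave primitives, a standard does at least as well.

\begin{restatable}{proposition}{harm}\label{prop:harm}
Suppose that $A(\lambda)=\lambda$, that $g$ is log-concave, and that $S$ is log-concave on $(0,\infty)$. For every $\eta\ge0$, some standard maximizes engagement net of harm among all regulations.
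\end{restatable}

Next, return to the engagement objective and let the regulator restrict steering as well. A \emph{rule on views} charges the platform $T(\lambda,v)\in[0,\infty]$ for each provider who receives quality $\lambda$ and $v$ views, where $T$ is lower semicontinuous and $T(\lambda,0)=0$. An \emph{engagement floor} requires $A(\lambda)v\ge\underline x$ whenever $v>0$, and imposes no fines.

\begin{restatable}{proposition}{views}\label{prop:views}
If $g$ has a single peak, some engagement floor maximizes engagement among all rules on views.
\end{restatable}

\section{Conclusion}

Neither laissez-faire nor a ban is a safe response to the sale of certification. When virtual values have a single peak, the best regulation of certification is a minimum share of good content under each certificate. Under the conditions of Theorem \ref{thm:robust}, a regulator who knows only how attention responds to quality can set that share so as to obtain the best possible guarantee.

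Our exact optimality results concern deterministic rules that apply provider by provider. Price controls and caps on the platform-wide share of bad content may do better, although Theorem \ref{thm:robust}(iii) limits the gain. The best rule without market data for concave attention remains open. So does the optimal regulation for consumer surplus when it is not proportional to engagement.

\appendix

\section{Proofs of the results in the text}

Each result is repeated before its proof. Expectations are over $\theta\sim F$ unless stated otherwise.

\response*

\begin{proof}
As $\lambda\to0$, we have $R(z,\lambda)\to-\infty$ uniformly for $z$ bounded above. So the maximum defining $r_t$ is attained. Both $r_t$ and
\[
\pi_t(z)=\max_{\lambda,v}\{(R(z,\lambda)-t(\lambda))v-c(v)\}
\]
are maxima of nondecreasing affine functions of $z$. At any maximizer of the latter, $A(\lambda)v$ is a subgradient of $\pi_t$. If $z\le0$ and $R(z,\lambda)>0$, then $A(\lambda)>\gamma$ and so $R(z,\lambda)\le\gamma z+1/A^{-1}(\gamma)$. Hence $\pi_t$ vanishes for low $z$.

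By the standard characterization of incentive compatibility, $(V,\Lambda)$ can be implemented if and only if $A(\Lambda)V$ is nondecreasing. The highest profit from doing so is
\begin{equation}\label{eq:profit}
\bbE\big[(R(\phi,\Lambda)-t(\Lambda))V-c(V)\big].
\end{equation}
Choose the largest maximizing quality at each $z$, together with $S(r_t(z))$ views. This maximizes the integrand, and it can be implemented because subgradients are monotone. Every optimal mechanism therefore maximizes the integrand almost everywhere. Finally, $\pi_t$ is differentiable outside a countable set.
\end{proof}

We use the following fact repeatedly.

\begin{lemma}\label{lem:cross}
Let $-\infty\le b<m<b'\le\infty$. Let $K\ge0$ be nondecreasing on $(b,m)$, nonincreasing on $(m,b')$, and zero for large $z$. Let $\Delta$ be locally Lipschitz, zero for low $z$, nonpositive on $(b,m)$ and nonnegative on $(m,b')$. If $K\Delta'$ is integrable, then $\int_b^{b'}K\Delta'\ge0$.
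\end{lemma}

\begin{proof}
For $y>0$, the set $\{z\in(b,b'):K(z)>y\}$ is, up to a null set, an interval $(u_y,u'_y)$ with $u_y\le m\le u'_y$. By Fubini's theorem, the integral equals $\int_0^\infty[\Delta(u'_y)-\Delta(u_y)]\,dy\ge0$.
\end{proof}

\conservation*

\begin{proof}
We have $\pi_1\le\pi_{t'}\le\pi_t\le\pi_0$. All four functions vanish at and below $\uz$. They agree at and above $\ot$, because $r_0(\ot)=r_1(\ot)$ and the line of quality one is the steepest. So $\Delta=\pi_{t'}-\pi_t$ is nonpositive and vanishes outside $(\uz,\ot)$. With Lemma \ref{lem:response}, this proves the first claim. If $g$ is nondecreasing on $(\uz,\ot)$, apply Lemma \ref{lem:cross} to $g$ and $\Delta$ with $m=\ot$. If it is nonincreasing, then $\uz$ is finite, and we apply the lemma to $g$ and $-\Delta$ with $m=\uz$.
\end{proof}

\replacement*

\begin{proof}
Write $r=r_t$, and let $\lambda_z$ attain $r(z)$. Then $A(\lambda_z)$ is a subgradient of $r$ at $z$, and $R(z,\lambda_z)\ge r(z)$.

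(i) Let $\ell$ be the largest $\lambda$ with $R(m,\lambda)\ge r(m)$, so that $\ell\ge\lambda_m$. We have $R(m,\ell)=r(m)$: by continuity if $\ell<1$, and because $t(1)=0$ if $\ell=1$. For $z\le m$ and $\lambda\ge\ell$,
\[
R(z,\lambda)=R(m,\lambda)-A(\lambda)(m-z)\le r(m)-A(\lambda_m)(m-z)\le r(z).
\]
Hence $r_\ell(z)\le r(z)$. For $z\ge m$ and $\lambda<\ell$,
\begin{equation}\label{eq:dominate}
R(z,\lambda)-t(\lambda)\le r(m)+A(\lambda)(z-m)\le R(z,\ell).
\end{equation}
For $\lambda\ge\ell$, clearly $R(z,\lambda)-t(\lambda)\le r_\ell(z)$. Hence $r(z)\le r_\ell(z)$.

(ii) The chord of $r$ over $[m,b]$ has slope $A(\lambda_c)$ for some $\lambda_c\in[\lambda_m,\lambda_b]$. If $R(m,\lambda_c)\ge r(m)$, allow only $\lambda_c$, at the fine $R(m,\lambda_c)-r(m)$. The resulting return is the line through the chord, which has the required properties because $r$ is convex.

Otherwise $R(m,\lambda_c)<r(m)$ and $R(b,\lambda_c)<r(b)$. Let $\lambda'$ be the largest $\lambda\in[\lambda_m,\lambda_c]$ with $R(m,\lambda)\ge r(m)$, and let $\lambda''$ be the smallest $\lambda\in[\lambda_c,\lambda_b]$ with $R(b,\lambda)\ge r(b)$. Both hold with equality, by continuity. Allow $[\lambda',\lambda'']$ free of charge.

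A line with $\lambda\in[\lambda',\lambda_c]$ is weakly below $r$ at $m$ and no steeper than the chord, so it is also weakly below $r$ at $b$. Symmetrically, a line with $\lambda\in[\lambda_c,\lambda'']$ is weakly below $r$ at both points. All these lines have slopes in $[A(\lambda_m),A(\lambda_b)]$, so they are weakly below $r$ outside $(m,b)$. On $[m,b]$, the argument for \eqref{eq:dominate} bounds $R(z,\lambda)-t(\lambda)$ by $R(z,\lambda')$ if $\lambda<\lambda'$, and by $R(z,\lambda'')$ if $\lambda>\lambda''$. The remaining qualities are allowed without a fine. Hence $r_{t'}\ge r$ on $[m,b]$.
\end{proof}

\optreg*

\begin{proof}
\emph{Parts (i) and (ii).} Take any regulation $t$ and reset $t(1)$ to zero. Where $r_1>r_t$, engagement becomes $S(r_1)\ge S(r_t)\ge x_t$. Elsewhere the old choice remains optimal, so engagement is unchanged almost everywhere. We may therefore assume $t(1)=0$.

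Apply Lemma \ref{lem:replace}(i) at $m_k$, and Lemma \ref{lem:replace}(ii) on $[m_i,b_i]$ for each $i<k$. Let $\tilde t$ be the resulting standard with exemptions. Its return is the maximum of the returns of its $k$ components. So $\pi_{\tilde t}-\pi_t$ is nonpositive on every $(b_{i-1},m_i)$ and nonnegative on every $(m_i,b_i)$. Applying Lemma \ref{lem:cross} on each $(b_{i-1},b_i)$ and summing gives $E(\tilde t)\ge E(t)$.

It remains to show that a best regulation of this form exists. Sufficiently low qualities and sufficiently high fines give negative returns for all $z\le\ot$. We may thus confine the finitely many thresholds and fines to a compact set, on which $\pi_{\tilde t}(z)$ depends continuously on them. When convex functions converge pointwise, their derivatives converge almost everywhere. These derivatives are bounded by $S(r_0(\ot))$ for $z\le\ot$. By dominated convergence, $E$ is continuous on this compact set and attains its maximum.

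Now let $k=1$ and $t(1)=0$. If $r_0(m)=r_1(m)$, then $\pi_1\le\pi_t$, with equality on $[m,\infty)$. If $r_0(m)\le0$, then $\pi_0\ge\pi_t$, with equality on $(-\infty,m]$. Lemma \ref{lem:cross} gives $E(1)\ge E(t)$ in the first case and $E(0)\ge E(t)$ in the second.

\smallskip
\emph{Part (iii).} We build a limiting economy in which every standard is strictly suboptimal, and then perturb it.

\emph{Step 1.} Since $g$ is not quasi-concave on $(\uz,\ot)$, there are $z_1<z_2<z_3$ in this interval with
\[
g(z_2)=\min_{[z_1,z_3]}g<\min\{g(z_1),g(z_3)\}.
\]
For small $\varepsilon>0$, the function $U(z)=Q(z)+(g(z_2)+\varepsilon)z$ satisfies $U(z_1)>U(z_2)>U(z_3)$ and $U'(z_2)>0$. Choose $y\in(z_2,z_3)$ with $U(z_2)<U(y)<U(z_1)$. Let $w$ be the largest point of $(z_1,z_2)$ with $U(w)=U(y)$. The affine function $L(z)=U(y)-(g(z_2)+\varepsilon)z$ equals $Q$ at $w$ and $y$, and strictly exceeds $Q$ on $(w,z_2]\cup\{z_3\}$.

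For $u\in[w,z_2]$, consider the distribution on $\{u,z_3\}$ with mean $z_2$. The expectation of $Q$ under it is continuous in $u$ and strictly below $L(z_2)$. Its maximum $\overline Q$ therefore satisfies $Q(z_2)\le\overline Q<L(z_2)$. Fix $p<1$ with $pL(z_2)>\overline Q$.

\emph{Step 2.} Define a random variable $Z$ as follows. With probability $p$, it is drawn from the distribution on $\{w,z_3\}$ with mean $z_2$. Otherwise it equals a constant $z_4>\ot$, so large that $\kappa=\bbE[Z]>0$. Define $\tilde Z$ in the same way, with $y$ in place of $z_3$. Let $J(a)$ and $\tilde J(a)$ be the integrals over $[0,a]$ of their quantile functions. Since $Z$ is a mean-preserving spread of $\tilde Z$, we have $\tilde J\ge J$.

The ratio $J(a)/a$ is nondecreasing, so $(\kappa-J(a))/a$ falls strictly from $\infty$ to $0$ on $(0,1]$. Hence
\[
A^{-1}(a)=\frac{a}{a+\kappa-J(a)}
\]
defines an attention function. In the limiting economy, set $\gamma=0$ and $c^*(r)=(r-\kappa)_+$. Then $R(z,\lambda)-\kappa=az-J(a)$, where $a=A(\lambda)$.

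Under a standard with $A(\ell)=a$, we have $\pi_\ell(z)=\bbE[(z-Z_a)_+]$, where $Z_a$ is obtained from $Z$ by pooling its lowest mass $a$ at the conditional mean. So $E(\ell)=\bbE[Q(Z_a)]$. This is at most $p\overline Q$ if $a\le p$, and at most $Q(z_2)$ if $a>p$. Every standard thus yields at most $\overline Q$. The regulation $\tilde t=(\tilde J-J)\circ A$ gives $\pi_{\tilde t}(z)=\bbE[(z-\tilde Z)_+]$, and so yields $\bbE[Q(\tilde Z)]=pL(z_2)>\overline Q$.

\emph{Step 3.} Take $\gamma_n\downarrow0$. Take supply functions $S_n$ that are continuous, strictly increasing and unbounded on $[0,\infty)$, with $S_n(0)=0$, and that converge almost everywhere and locally boundedly to the indicator of $\{r>\kappa\}$. They define costs $c_n$ as in Section \ref{sec:model}, and $c_n^*(r)\to(r-\kappa)_+$ uniformly on sets bounded above.

As $a\to0$, the term $(az-J(a))_+$ tends to zero uniformly for $z\le\ot$. Away from $a=0$, the term $\gamma_n/\lambda$ tends to zero uniformly. So $\pi_t(z)$ converges to its value in the limiting economy, uniformly in $t$ and in $z\le\ot$. As in the existence argument, engagement converges under $\tilde t$ and along every convergent sequence of standards. By compactness of $[0,1]$, the regulation $\tilde t$ strictly outperforms all standards for large $n$.
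\end{proof}

The proof of Theorem \ref{thm:robust} uses two lemmas, one on attention and one on demand.

\begin{lemma}\label{lem:attention}
Let $A$ be regular. Then $H$ has a unique maximizer $\hl$, and $\ha\le1/2\le\hl$. Define $d$ by $R(z,\hl)=\ha(z+d)$. For $\lambda<\hl$ and $u=A(\lambda)/\ha$,
\[
R(z,\lambda)\le\begin{cases}\ha\,\big(uz+(2-u)d\big)&\text{if }d>0,\\ R(z,\hl)_+&\text{if }d\le0.\end{cases}
\]
\end{lemma}

\begin{proof}
The function $B(a)=a/A^{-1}(a)-a$ is concave and positive on $(0,1)$. At $a=A(\lambda)$, we have $B(a)=H(\lambda)/\lambda$ and $1/H(\lambda)=1/a+1/B(a)$. The last expression is strictly convex in $a$, so the maximizer is unique.

The first-order condition is $A'(\hl)=\ha/(1-\hl)$. Convexity gives $A'(\hl)\ge\ha/\hl$, so $\hl\ge1/2$. It also gives $1\ge\ha+(1-\hl)A'(\hl)=2\ha$. Since $H'(\hl)=0$,
\[
B'(\ha)=-\frac{B(\ha)}{\ha}\cdot\frac{1-\hl}{\hl}\ge-\frac{B(\ha)}{\ha}.
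\]
By concavity, $B(u\ha)\le(2-u)B(\ha)$ for $u\le1$.

If $d>0$, then $H(\hl)>\gamma$, and
\[
R(0,\lambda)=B(u\ha)\Big(1-\frac{\gamma}{H(\lambda)}\Big)\le(2-u)B(\ha)\Big(1-\frac{\gamma}{H(\hl)}\Big)=(2-u)\ha d.
\]
If $d\le0$, then $R(0,\lambda)\le(H(\hl)-\gamma)/\lambda\le R(0,\hl)\le0$. So $R(z,\lambda)\le0$ for $z\le0$, and $R(z,\lambda)\le R(z,\hl)$ for $z\ge0$.
\end{proof}

Let $\mathcal C$ be the set of continuous nondecreasing functions that vanish on $(-\infty,0]$ and are concave on $[0,\infty)$. Every member is an integral, against a positive measure, of the functions $\xi_\beta(y)=\min\{y_+,\beta\}$ with $\beta\in(0,\infty]$. In an admissible market, $S\in\mathcal C$.

\begin{lemma}\label{lem:mhr}
Suppose the hazard rate of $F$ is nondecreasing. Let $z<\ot$ and $q=Q(z)$. There is $h>0$ with $1+hz\ge0$ such that
\begin{enumerate}
\item[(a)] $1-F(\theta)\le qe^{1-h(\theta-z)}$ for all $\theta\in\mathbb R$;
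\item[(b)] $Q(z-y)\le qe^{hy}$ for all $y\ge0$;
\item[(c)] $\bbE[\xi(\phi-z)]\ge q\int_0^\infty\xi(y)he^{-hy}dy$ for all $\xi\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in[0,\ot]$, we have $\int_p^{\ot}(\phi-z)\,dF=(p-z)(1-F(p))$. Hence
\[
\Pi(z):=\bbE[(\phi-z)_+]=\max_{p\in\mathbb R}\,(p-z)(1-F(p)).
\]
The maximizer satisfies $p\ge0$, $p>z$ and $1-F(p)=q$. Put $h=1/(p-z)$, so that $1+hz=hp\ge0$ and $\Pi(z)=q/h$. The function $\log(1-F)$ is concave on $\mathbb R$, and optimality of $p$ makes $-h$ a supergradient at $p$. This is (a).

If $p=0$, then $q=1$ and (b) is immediate. Otherwise $\phi(p)=z$. Since $\phi(\theta)-\theta$ is nondecreasing, $\theta<p-y$ implies $\phi(\theta)<z-y$. So $Q(z-y)\le1-F(p-y)\le qe^{hy}$.

By (a), $\Pi(z+\beta)\le\max_\theta(\theta-z-\beta)qe^{1-h(\theta-z)}=qe^{-h\beta}/h$. Therefore
\[
\bbE[\xi_\beta(\phi-z)]=\Pi(z)-\Pi(z+\beta)\ge q(1-e^{-h\beta})/h.
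\]
This is (c) for $\xi_\beta$, and the general case follows by integration.
\end{proof}

\robust*

\begin{proof}
Write $\hat r=r_{\hl}$ and $\hat x=x_{\hl}$. Under the standard $\hl$, every served provider receives attention at least $\ha$, so
\begin{equation}\label{eq:hatx}
\hat x\ge\ha\,S(\hat r).
\end{equation}

\emph{Part (i).} If $d\le0$, Lemma \ref{lem:attention} gives $S(r_0)=S(\hat r)$. Then $x_t\le S(r_0)\le\hat x/\ha$ for every regulation, and all claims follow. Assume from here on that $d>0$, and write $\zeta=\phi/d$. For $\xi\in\mathcal C$, define
\[
D_\xi(\zeta)=\max_{u\in[0,1]}u\,\xi(2-u+u\zeta)-\xi(1+\zeta)\ge0.
\]
The key inequality is
\begin{equation}\label{eq:key}
\bbE[D_\xi(\zeta)]\le\bbE[\xi(1+\zeta)].
\end{equation}

\emph{Step 1: inequality \eqref{eq:key} implies (i).} Take $\xi(y)=\ha S(\ha dy)$. By \eqref{eq:hatx}, $\hat x\ge\xi(1+\zeta)$, so \eqref{eq:key} gives $\bbE[D_\xi]\le E(\hl)$.

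Fix any regulation. A provider served at a quality $\lambda\ge\hl$ has engagement at most $S(\hat r)\le\hat x/\ha$. By Lemma \ref{lem:attention}, a provider served at $\lambda<\hl$ has engagement at most
\[
u\,\xi(2-u+u\zeta)\le\hat x+D_\xi(\zeta).
\]
Hence $E^*\le(1/\ha+1)E(\hl)$.

Under a standard $\ell\ge\hl$, only the first kind of provider occurs, so $E(\ell)\le E(\hl)/\ha$. Under a standard $\ell<\hl$, the platform's choice for a provider of the first kind is also optimal under $\hl$, so her engagement is almost surely $\hat x$. Thus
\[
E(\ell)\le E(\hl)+\bbE[D_\xi]\le2E(\hl)\le E(\hl)/\ha.
\]
With a single peak, $E^*=\max_\ell E(\ell)$ by Theorem \ref{thm:opt}.

\emph{Step 2: a pointwise bound on $D_\xi$.} The maximum of an integral is at most the integral of the maxima, so it suffices to prove \eqref{eq:key} for $\xi=\xi_\beta$. Put $\delta=\min\{\beta,1\}$ and $M=\delta(2-\delta)/2$.

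If $\zeta\ge0$, then $D_\xi=0$, because $u\xi(y)\le\xi(uy)$ and $u(2-u+u\zeta)\le1+\zeta$. Now let $s=-\zeta>0$. With $y=2-u(1+s)$,
\[
u\,\xi_\beta(y)=\frac{(2-y)\,\xi_\beta(y)}{1+s}\le\frac{2M}{1+s}.
\]
If $s<1-\delta$, then $\xi_\beta(1-s)=\beta$ is the maximum of $\xi_\beta$, so $D_\xi=0$. If $1-\delta\le s\le1$, then $D_\xi\le2M/(1+s)-(1-s)$. This bound is convex in $s$, and it equals $0$ at $s=1-\delta$ and $M$ at $s=1$. It is therefore at most $Ms$. In all cases $D_\xi\le M\psi(s)$, where
\[
\psi(s)=\begin{cases}s_+&\text{if }s\le1,\\ 2/(1+s)&\text{if }s>1.\end{cases}
\]

\emph{Step 3: taking expectations.} Apply Lemma \ref{lem:mhr} at $z=-d$, and for the rest of this step write $h$ for the product $hd$. Then $h\in(0,1]$ and $q=\Pr(s\le1)$. Part (a) at $\theta=0$ gives $1\le qe^{1-h}$. Part (c) gives
\[
\bbE[\xi_\beta(1+\zeta)]\ge q\,\frac{1-e^{-h\delta}}{h}\ge q\delta\Big(1-\frac{h\delta}{2}\Big)\ge qM.
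\]
It remains to show that $\bbE[\psi(s)]\le q$. By (c) again,
\[
\bbE[\psi(s);\,s\le1]=q-\bbE[\xi_1(1+\zeta)]\le qh/2.
\]
By (b) and $1\le qe^{1-h}$, for every $y\ge1$,
\[
\Pr(1<s\le y)\le q\big(e^{h(\min\{y,1/h\}-1)}-1\big).
\]
Since $\psi$ is positive and decreasing on $(1,\infty)$,
\[
\bbE[\psi(s);\,s>1]\le qh\int_1^{1/h}\frac{2e^{h(y-1)}}{1+y}\,dy\le q\,\frac{1-h}{2}\Big(1+\frac{2he^{1-h}}{1+h}\Big).
\]
The last inequality is the trapezoid bound for a convex integrand. The function $h(1-h)/(1+h)$ is at most $3-2\sqrt2$. Adding the two parts,
\[
\bbE[\psi(s)]\le q\Big(\frac12+\frac{h(1-h)}{1+h}e^{1-h}\Big)\le q\Big(\frac12+(3-2\sqrt2)\,e\Big)<0.97\,q.
\]
This proves \eqref{eq:key}.

\smallskip
\emph{Part (ii).} First suppose $t(\hl)>0$. The function $H(\lambda)-\lambda t(\lambda)$ is upper semicontinuous, $\hl$ is the only maximizer of $H$, and $H(0)=0$. So we can choose $\gamma>0$ with
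\[
\sup_\lambda\{H(\lambda)-\lambda t(\lambda)\}<\gamma<H(\hl).
\]
Take quadratic costs and uniform values. For $z\le\ot$,
\[
\lambda\big(R(z,\lambda)-t(\lambda)\big)\le\ot+H(\lambda)-\lambda t(\lambda)-\gamma,
\]
which is negative for all $\lambda$ when $\ot$ is small. Then $E(t)=0$. The standard $\hl$ serves every provider with $\phi\ge0$, so $E^*>0$.

Now suppose $t(\hl)=0$. Take $F=(\theta/\ot)^n$, $\gamma=\ot^2$ and $S(r)=r_+^\varepsilon$, where $\ot$ is small and $\varepsilon\in(0,1)$. This market is admissible, the density $g(\phi)=f/\phi'$ is nondecreasing on its support, and $Q(0)=n/(n+1)$. If the platform chooses $\lambda>\hl$ at some $z\le\ot$, then $R(z,\lambda)\ge R(z,\hl)$, which implies
\[
\big(H(\hl)-\gamma\big)\Big(\frac1{\hl}-\frac1\lambda\Big)\le\ot.
\]
So every served provider receives attention at most $\ha+o(1)$ as $\ot\to0$, where the error does not depend on $\varepsilon$. As $\varepsilon\to0$, the views of every served provider tend to one, boundedly. Hence $\limsup_{\varepsilon\to0}E(t)\le\ha+o(1)$, while $E(1)\to Q(\gamma)$. Since $\gamma/\ot\to0$, we have $Q(\gamma)\to n/(n+1)$ as $\ot\to0$. The infimum of $E(t)/E^*$ is thus at most $\ha(n+1)/n$ for every $n$.

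\smallskip
\emph{Part (iii).} The slopes of $\hat r$ lie in $[\ha,1]$. So $\hat r$ has a unique zero $z_0$, and $\ha(z-z_0)\le\hat r(z)\le z-z_0$ for $z\ge z_0$. We claim that
\begin{equation}\label{eq:r0}
r_0(\theta)\le(\theta-z_0)_+\quad\text{for all }\theta\ge0.
\end{equation}
If $d\le0$, this follows from $r_0\le\hat r_+$. If $d>0$, then $z_0\le-d$. For $\lambda<\hl$, Lemma \ref{lem:attention} then gives $R(\theta,\lambda)\le\theta+2\ha d\le\theta-z_0$. This proves the claim.

Take a mechanism with nonnegative profit, and let $x=A(\Lambda)V$. By individual rationality, profit is at most $\bbE[R(\theta,\Lambda)V-c(V)]$. If $z_0\ge\ot$, then \eqref{eq:r0} forces $V=0$ almost everywhere, and $\overline E=0$.

Otherwise, apply Lemma \ref{lem:mhr} at $z_0$, and define $\tilde\theta(\theta)$ by
\[
qe^{1-h(\tilde\theta-z_0)}=1-F(\theta).
\]
Then $\tilde\theta$ has a shifted exponential distribution with rate $h$, and $\tilde\theta\ge\theta$ by (a). For every $p\in[0,\ot)$,
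\[
\bbE[\phi\mid\theta\ge p]=p\le\tilde\theta(p)=\bbE[\tilde\theta-1/h\mid\theta\ge p].
\]
Since $x$ is nonnegative and nondecreasing, $\bbE[\phi x]\le\bbE[(\tilde\theta-1/h)x]$. Expression \eqref{eq:profit} with $t=0$ is nonnegative, so
\begin{align*}
\frac{\bbE[x]}{h}&\le\bbE\big[R(\tilde\theta,\Lambda)V-c(V)\big]\le\bbE\big[c^*(\tilde\theta-z_0)\big]=\int_0^\infty S(y)\Pr(\tilde\theta-z_0>y)\,dy\\
&\le qe\int_0^\infty S(y)e^{-hy}dy\le\frac eh\,\bbE[S(\phi-z_0)].
\end{align*}
The second inequality uses \eqref{eq:r0}, and the last uses (c). Finally, \eqref{eq:hatx} and $S\in\mathcal C$ give $\hat x\ge\ha S(\ha(\phi-z_0))\ge\ha^2S(\phi-z_0)$. Hence $\bbE[x]\le(e/\ha^2)E(\hl)$.
\end{proof}

\harm*

\begin{proof}
The case $\eta=0$ is covered by Theorem \ref{thm:opt}, so let $\kappa=\eta/(1+\eta)>0$. Each good view comes with $1-\lambda$ bad reads. After division by $1+\eta$, the objective is
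\[
W(t)=E(t)-\kappa\int S(r_t(z))g(z)\,dz.
\]
Resetting $t(1)$ to zero raises engagement and lowers bad reads, so assume $t(1)=0$. Write $r=r_t$. If $r(\ot)\le0$, then $W(t)=0\le W(1)$. Suppose that $r(\ot)>0$.

Let $\sigma\ge0$ be the right derivative of $\log S$, and let $\Psi$ be an antiderivative of $\sigma\circ r$ on $\{r>0\}$. Then $\Psi$ is concave. It tends to $-\infty$ as $r\downarrow0$, because $r'\le1$ and $\log S(0+)=-\infty$. Taking $g$ upper semicontinuous, $\log g+\kappa\Psi$ therefore has a maximizer $m$ with $r(m)>0$. By the first-order condition, there is a supergradient $\mu$ of $\log S$ at $r(m)$ such that $-\kappa\mu$ is a supergradient of $\log g$ at $m$. It follows that $K(z)=g(z)e^{\kappa\mu z}$ has a single peak at $m$, and that $S-\mu c^*$ has a single peak at $r(m)$.

Take the standard $\ell$ that Lemma \ref{lem:replace}(i) provides at $m$, and put $\Delta=\pi_\ell-\pi_t$. For every $z$, the number $r(z)$ lies between $r(m)$ and $r_\ell(z)$. So $S(r_\ell)-S(r)\le\mu\Delta$. By Lemma \ref{lem:cross},
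\[
W(\ell)-W(t)\ge\int g\,(\Delta'-\kappa\mu\Delta)=\int K\,\big(e^{-\kappa\mu z}\Delta\big)'\ge0.
\]
A best standard exists by the continuity argument in the proof of Theorem \ref{thm:opt}.
\end{proof}

\views*

\begin{proof}
The least cost of providing engagement $x$, net of revenue from bad content, is
\[
C(x)=\min_\lambda\Big\{c\Big(\frac{x}{A(\lambda)}\Big)-R(0,\lambda)\frac{x}{A(\lambda)}\Big\}.
\]
A quality with $A(\lambda)\le\gamma$ has $R(0,\lambda)\le-\gamma$, and so is no better than $\lambda=1$. The minimum can thus be taken over a compact set. Hence $C$ is continuous, $C(0)=0$, and $C(x)/x\to\infty$.

Under a rule $T$, let $\pi_T(z)=\max_{\lambda,v}\{R(z,\lambda)v-c(v)-T(\lambda,v)\}\ge0$. As in Lemma \ref{lem:response}, total engagement is $\int\pi_T'g$. Each choice $(\lambda,v)$ defines a line with slope $x=A(\lambda)v$ that lies weakly below $zx-C(x)$.

Let $m$ be the peak of $g$, and let $\underline x$ be the largest $x$ with $mx-C(x)\ge\pi_T(m)$. Equality holds at $\underline x$ by continuity. The proof of Lemma \ref{lem:replace}(i), with the lines $zx-C(x)$ in place of $R(z,\lambda)$, shows that $\max_{x\ge\underline x}\{zx-C(x)\}$ is weakly below $\pi_T$ on $(-\infty,m]$ and weakly above it on $[m,\infty)$. Since $\pi_T\ge0$, the same is true of its positive part, which is the function $\pi$ induced by the floor $\underline x$. By Lemma \ref{lem:cross}, this floor does at least as well as $T$. Sufficiently high floors serve nobody, so a best floor exists by the same continuity argument.
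\end{proof}

\end{document}
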